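\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\free}{\rightsquigarrow}
\newcommand{\pcap}{\mathrm{pCap}}
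\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Sharp hitting estimates in high dimensional critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asselah, Schapira and Sousi defined the p-capacity of a finite set $A\subset\Z^d$ as the limit of $\P(z\lr A)/\P(z\lr 0)$ when $z\to\infty$. We prove that this convergence is uniform in $A$, find its optimal rate, and replace $z$ by an arbitrary set. If $A$ lies in the box of radius $r$ and $V$ lies outside the box of radius $R$, then the expected number of critical clusters joining them is $(1+O(r/R))\,\pcap(A)\,\P(0\lr V)$. With the same uniformity and rate, we prove their conjectures on the hitting probabilities of the Incipient Infinite Cluster and on the p-capacity of the union of two distant sets. We assume only that $d>6$ and that the two point function is of order $\|z\|^{2-d}$. The main tool is a renewal expansion which converges under this assumption alone, and which shows that it implies the exact asymptotic of the two point function.

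\bigskip
\noindent MSC 2020 \emph{subject classifications.} Primary 60K35, Secondary 31B15.
\end{abstract}

\section{Introduction}

This paper is about the precise probability that a critical percolation cluster meets a given set in the mean-field regime. Fix an integer $r_0\ge1$ and join two points of $\Z^d$ by an edge when their $\ell^1$ distance is at most $r_0$. We write $\P$ for the law of critical Bernoulli bond percolation on this graph, $\cC(x)$ for the cluster of $x$, and $\tau(x,y)=\tau(y-x)=\P(x\lr y)$. Let $|\cdot|$ be the supremum norm, $\|\cdot\|$ the Euclidean norm, $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$ and $B(r)=B(0,r)$. Our only hypothesis, in force throughout, is
\begin{equation}\label{hyp}
d>6\qquad\text{and}\qquad \tau(z)\asymp(1+|z|)^{2-d}.
\end{equation}
It holds for $r_0=1$ and $d>10$ \cite{FvdH17,Hara08}, and for sufficiently spread-out models in $d>6$ \cite{HvdHS}. In these cases the lace expansion even gives, for some $a_d>0$,
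\begin{equation}\label{twopoint}
\tau(z)\sim a_d\|z\|^{2-d}.
\end{equation}
We will see in Theorem~\ref{thm.twopoint} that \eqref{hyp} always implies \eqref{twopoint}.

Under \eqref{twopoint}, Asselah, Schapira and Sousi \cite[Theorem 1.1]{ASS} proved that for each fixed finite set $A$ the limit
\begin{equation}\label{defcap}
\pcap(A)=\lim_{|z|\to\infty}\frac{\P(z\lr A)}{\tau(z)}
\end{equation}
exists, and named it the p-capacity of $A$. It is increasing, translation invariant, and equal to $1$ on singletons. Schapira \cite{Sch} has since compared the hitting probabilities of clusters with those of branching random walks, up to constants which are uniform in the set. In particular $\pcap$ is comparable to the $(d-4)$-Bessel--Riesz capacity, as conjectured in \cite{ASS}.

Our main result is both uniform in $A$ and asymptotically exact, and it allows any distant set in place of $z$. Denote by $\cN(A_1,\dots,A_k)$ the number of clusters which meet each of the sets $A_1,\dots,A_k$.

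\begin{theorem}\label{thm.main}
There exists $C>0$ such that for all $r\ge1$, $R\ge Cr$ and all nonempty sets $A\subset B(r)$ and $V\subset\Z^d\setminus B(R)$,
\[
\Big|\frac{\E[\cN(A,V)]}{\pcap(A)\cdot\P(0\lr V)}-1\Big|\le C\,\frac rR .
\]
In particular, uniformly over $A\subset B(r)$ and $|z|>Cr$,
\begin{equation}\label{point}
\P(z\lr A)=\big(1+O(r/|z|)\big)\cdot\pcap(A)\cdot\tau(z).
\end{equation}
\end{theorem}

We count clusters because two large sets may be joined by many of them. The BK inequality gives $\P(\cN(A,V)\ge j)\le\P(A\lr V)^j$, and hence
\[
\frac{\E[\cN(A,V)]}{1+\E[\cN(A,V)]}\le\P(A\lr V)\le\E[\cN(A,V)].
\]
So the theorem also determines $\P(A\lr V)$ whenever this probability is small. For $V=\Z^d\setminus B(R)$ it turns the one-arm bounds of \cite[Theorem 1.11]{ASS} into a uniform asymptotic.

Next, let $\cC_\infty(z)$ be the Incipient Infinite Cluster (IIC) rooted at $z$, see \cite{vdHJ,CCHS25}, and let $\tau_\infty(z)=\P(z\in\cC_\infty(0))$. By \cite[Theorem 1.2]{ASS}, the probability that $\cC_\infty(z)$ meets a fixed set $A$ is of order $\pcap(A)|z|^{4-d}$ for large $z$. In particular $\tau_\infty(z)\asymp|z|^{4-d}$. The following theorem proves Conjectures 1.4 and 1.5 of \cite{ASS} in a quantitative form. The corresponding limit for branching capacity was obtained in \cite{ASSder}.

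\begin{theorem}\label{thm.IIC}
There exists $C>0$ such that, uniformly over $r\ge1$, $A,B\subset B(r)$ and $|z|\ge Cr$,
\begin{align*}
\P(\cC_\infty(z)\cap A\ne\emptyset)&=\big(1+O(r/|z|)\big)\cdot\pcap(A)\cdot\tau_\infty(z),\\
\pcap(A)+\pcap(B)-\pcap\big(A\cup(z+B)\big)&=\big(1+O(r/|z|)\big)\cdot\pcap(A)\cdot\pcap(B)\cdot\tau_\infty(z).
\end{align*}
\end{theorem}

\begin{remark}
The rate cannot be improved. Take $A=\{a\}$ with $|a|=r$, and $z=na$. The product of the ratios $\tau((j-1)a)/\tau(ja)$ over $2\le j\le n$ is of order $n^{d-2}$. Hence the relative error in \eqref{point} is at least $1/n=r/|z|$ for infinitely many $n$. The same argument applies to $\tau_\infty$.
\end{remark}

The method handles any number of sets. The case $k=2$ below is a uniform version of \cite[Theorem 1.10]{ASS}.

\begin{theorem}\label{thm.ksets}
For each $k\ge2$ there exists $C>0$ such that the following holds. If $r\ge1$, $A_1,\dots,A_k\subset B(r)$, and $z_1,\dots,z_k$ are at mutual distances at least $R\ge Cr$, then
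\[
\Big|\E[\cN(z_1+A_1,\dots,z_k+A_k)]-\P(z_1\lr\cdots\lr z_k)\prod_{j}\pcap(A_j)\Big|
\le C\,\frac rR\cdot R^{(k-1)(4-d)-2}\prod_j\pcap(A_j).
\]
\end{theorem}

Here $R^{(k-1)(4-d)-2}$ is the scale of the $k$-point function when all distances are of order $R$. The asymptotic of this function was found by Blanc-Renaudie and Hutchcroft \cite{BRH} and by Chatterjee, Chinmay, Hanson and Sosoe \cite{CCHS26}. The mixing theorems of \cite{CCHS25,BRH} describe a large cluster in a microscopic neighbourhood of a point, and are the natural tool for sets of fixed size. In our results the sets may have diameter a small constant times their distance.

Finally, we state the result which allows us to work under \eqref{hyp}.

\begin{theorem}\label{thm.twopoint}
The hypothesis \eqref{hyp} implies \eqref{twopoint}. It also implies $|\tau(z+e)-\tau(z)|\lesssim|z|^{1-d}$ for $z\neq0$ and $|e|=1$.
\end{theorem}

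The lace expansion proofs of \eqref{twopoint} require $d$ or $r_0$ to be large, and \eqref{twopoint} is one of the hypotheses of the non-perturbative statements in \cite{BRH}. A different non-perturbative approach to sharp two point estimates, by renormalisation as $p\uparrow p_c$, is due to Blanc-Renaudie \cite{BR}. We do not prove \eqref{hyp} for any new model.

\textbf{Organisation}: Section~\ref{sec.prelim} lists the known results that we use and outlines the argument. Section~\ref{sec.renewal} develops the expansion. In Section~\ref{sec.targets} we apply it to general targets and prove Theorem~\ref{thm.twopoint}. The p-capacity is not used before that point. Section~\ref{sec.pioneers} bounds the number of pioneers of a set, and Section~\ref{sec.proofs} contains the proofs of Theorems~\ref{thm.main}, \ref{thm.IIC} and~\ref{thm.ksets}.

\textbf{Notation}: We write $f\lesssim g$ when $f\le Cg$ for a constant $C$, which may depend on the graph, $f=O(g)$ when $|f|\lesssim g$, and $f\asymp g$ when $f\lesssim g\lesssim f$. We set $\br x=1+|x|$ and $G(x,y)=\br{x-y}^{4-d}$. The set of points of $S$ with a neighbour outside $S$ is $\partial S$. An edge \emph{touches} $S$ if it has an endpoint in $S$. Paths are self-avoiding, and $e_1,\dots,e_d$ is the canonical basis.

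\section{Preliminaries and overview}\label{sec.prelim}

We use the FKG and BK inequalities \cite{Gri} and the tree-graph inequality \cite{AN84}. The latter holds in any subgraph. It bounds the probability that $n$ points are connected by a sum, over trees with these points as leaves and with inner vertices of degree three placed anywhere, of the product of the two point functions along the edges. From \eqref{hyp} we get
\begin{gather}
\sum_w\tau(x,w)\tau(w,y)\lesssim G(x,y),\qquad \sum_w\tau(x,w)G(w,y)\lesssim\br{x-y}^{6-d},\label{conv}\\
\sum_w\tau(x,w)\tau(a,w)\tau(w,y)\lesssim G(x,a)\big(\tau(x,y)+\tau(a,y)\big),\label{three}\\
\sum_w\tau(x,w)\tau(a,w)G(w,y)\lesssim\tau(x,a)\big(\br{x-y}^{6-d}+\br{a-y}^{6-d}\big).\label{threeG}
\end{gather}
For \eqref{three}, separate the terms with $2|w-y|<\min(|x-y|,|a-y|)$. For \eqref{threeG}, use $\tau(x,w)\tau(a,w)\lesssim\tau(x,a)(\tau(x,w)+\tau(a,w))$. We also need four results which are known under \eqref{hyp}.

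\begin{theorem}\label{thm.known}
\begin{enumerate}
\item[(i)] {\rm\cite[Theorem 1.4]{PS26}} Uniformly over $S\subset\Z^d$ and $x\in S$, one has $\sum_{u\in\partial S}\P(x\lr u\text{ in }S)\lesssim1$.
\item[(ii)] {\rm\cite{KN11}} $\P(0\lr\partial B(n))\lesssim n^{-2}$.
\item[(iii)] {\rm\cite{HMS}, \cite[Theorem 1.8]{PS26}} There is $c>0$ such that for $p<p_c$ close enough to $p_c$, one has $\P_p(0\lr x)\lesssim\br x^{2-d}\exp(-c\sqrt{p_c-p}\,|x|)$.
\item[(iv)] {\rm\cite[Proposition 2.2]{PS25}, see also \cite[Section 8]{ASS}} Let $\mathcal H$ be a coordinate half-space and $x\in\partial\mathcal H$. The expected number of points of $\partial B(x,n)$ connected to $x$ in $B(x,n)\cap\mathcal H$ is $O(1/n)$.
\end{enumerate}
\end{theorem}

By (ii), all clusters are finite. Given $\rho\ge1$, a set $H$, and points $w\in B(4\rho)$ and $a\in H$, let $n_H(w,a)$ be the probability that some open path from $w$ to $a$ stays in $B(4\rho)$ and meets $H$ only at $a$. Then
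\begin{equation}\label{entrance}
\sum_{a\in H}n_H(w,a)\lesssim1\quad\text{for all }w,\qquad\text{and}\qquad
\sum_{w\in\partial B(4\rho)}\ \sum_{a\in H\cap B(3\rho)}n_H(w,a)\lesssim\rho^{d-2}.
\end{equation}
The first bound follows from (i). For the second, cut the path at its first visit to $\partial B(w,\rho/2)$. By BK, (iv) and the first bound, each $w$ contributes $O(1/\rho)$.

\textbf{Explorations.} A \emph{state} is a pair $s=(x,H)$ made of a \emph{root} $x\in\Z^d$ and a finite \emph{obstacle} $H\subset\Z^d$. Let $\cC(s)$ be the cluster of $x$ in $\Z^d\setminus H$, which is empty if $x\in H$, and let $\tau_s(z)=\P(z\in\cC(s))$. An \emph{exploration} of $s$ consists of a random set $S_0\subset\cC(s)$ and a random list of distinct points $y_1,\dots,y_n\in\cC(s)\cup H$, such that:
\begin{itemize}
\item the list contains every point of $\cC(s)\setminus S_0$ which equals $x$ or is joined to $S_0$ by an open edge;
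\item the event that $S_0=U$ and that the list takes a given value depends only on the edges touching $U$.
\end{itemize}
Lists are ordered lexicographically. Set $s_i=(y_i,H\cup S_{i-1})$ and $S_i=S_{i-1}\cup\cC(s_i)$. Then $S_n=\cC(s)$, so for any function $\Phi$ of finite sets,
\begin{equation}\label{telescope}
\Phi(\cC(s))=\Phi(S_0)+\sum_{i=1}^n\Delta_i,\qquad\Delta_i=\Phi(S_i)-\Phi(S_{i-1}).
\end{equation}
Let $\cF_{i-1}$ be the information revealed before step $i$. It concerns only edges touching $S_{i-1}$. Hence, given $\cF_{i-1}$, the set $S_i\setminus S_{i-1}$ is distributed as the cluster of the state $s_i$ in a fresh configuration.

\textbf{Overview:} By \eqref{telescope}, the function $\tau_s(z)$ satisfies exact linear equations in the variable $s$. To close them we have to forget the obstacle. As in the lace expansion of Hara and Slade \cite{HS90}, we do so by inclusion-exclusion. The usual difficulty is that the part of the obstacle next to the root has an effect of order one. We therefore restart the exploration only at the end of a straight isolated open segment of length $K$, and we keep this segment as part of the reference state. What remains to be forgotten then has an effect of order $K^{6-d}$, which is our small parameter. These segments recall Kesten's patterns \cite{Kes} and the line-good points of \cite{ASS}.

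The expansion produces a convolution inverse $J$ of $\tau$ with a finite second moment. The probability of connecting to a target at distance $R$ is nearly annihilated by $J$, and is therefore Lipschitz at scale $R$. We deduce that an obstacle of diameter $\rho$ multiplies this probability by a factor independent of the target, up to an error $\rho/R$. It remains to sum over the pioneers of $A$, whose expected number is $O(\pcap(A))$.

\section{A renewal equation}\label{sec.renewal}

Let $\cA$ be the convolution algebra of functions on $\Z^d$ with $\sum_x\br x^2|f(x)|<\infty$, and let $\delta_0$ be its unit. Fourier transforms are functions of $\xi\in[-\pi,\pi]^d$. In this section we prove the following.

\begin{proposition}\label{prop.J}
There is $J\in\cA$, invariant under the symmetries of the lattice, such that $J*\tau=\delta_0$, $\widehat J(0)=0$ and $\widehat J(\xi)\gtrsim|\xi|^2$.
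\end{proposition}

\subsection{Corridors}

Let $K$ be a large integer. Until $K$ is fixed in Section~\ref{sec.expansion}, constants do not depend on it. Put
\[
y^-=y-Ke_1,\qquad D_y=\{y-je_1:1\le j<K\},\qquad\theta=K^{6-d}.
\]
There is a \emph{corridor} at $y$ if the $K$ unit edges of the segment $[y^-,y]$ are open and all other edges touching $D_y$ are closed. Let $\lambda\le p_c^K$ be the probability of this event, and let $L=\lambda^{-1/2}$.

An open path is \emph{free} if it does not run through a whole corridor in the direction $e_1$. Equivalently, each run of $K$ consecutive steps $e_1$ has an inner vertex with at least three open edges. We write $x\free v$ if there is a free path from $x$ to $v$, and we set
\[
\sigma(v)=\P(0\free v)\le\tau(v),\qquad \pi(v)=\lambda\,\sigma(v^-).
\]
The event $\{x\free v\}$ is increasing. It is witnessed by the edges of a free path together with the open edges at its inner vertices.

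A shortest free path $\gamma$ from $x$ to $v$ has no open chord. Indeed, each endpoint of a chord has an open edge which is not used by the shortcut path. So it is not an inner vertex of a corridor of that path, and the shortcut path is free. It follows that if we cut $\gamma$ at some vertices, the pieces have disjoint witnesses. These are also disjoint from any open path which meets $\gamma$ only at a cutting vertex. Write $\mathrm{len}(v)$ for the length of a shortest free path from $0$ to $v$. The BK inequality now gives, for any set $U$ and any $j\ge 1$,
\begin{gather}
\P(x\free v,\ x\lr U)\le\sum_w\sigma(w-x)\sigma(v-w)\P(w\lr U),\label{split1}\\
\P(x\free v\text{ by a path avoiding }U)\ge\sigma(v-x)-\sum_{a\in U}\sigma(a-x)\sigma(v-a),\label{split2}\\
\sum_v\E[\mathrm{len}(v)^j;\,0\free v]\le j!\,\|\sigma\|_1^{j+1}.\label{split3}
\end{gather}

Call a state $(x,H)$ \emph{standard} if $D_x\subset H$. We use two explorations.

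\textbf{Exploring up to the corridors.} Given $s=(x,H)$, let $S_0$ be the set of endpoints of free paths from $x$ avoiding $H$. List the points $y$ such that there is a corridor at $y$ and one of these paths ends with $y^-,y^-+e_1,\dots,y-e_1$. This is an exploration of $s$, since a free path extended by an open edge to a new vertex stays free unless it completes a corridor. All the states $s_i$ are standard. For a function $f$ of states, set $\sP f(s)=\E\sum_if(s_i)$. We claim that
\begin{equation}\label{listed}
\begin{gathered}
\P(y\text{ is listed})\le\pi(y-x),\\
\P(\exists i:\ y_i=y,\ a\in S_{i-1}\setminus D_y)\le\lambda\sum_w\sigma(w-x)\sigma(y^--w)\tau(w,a).
\end{gathered}
\end{equation}
Suppose $y=y_i$, and close all edges touching $D_y$. The free path from $x$ to $y^-$ remains free, because $y$ is not an inner vertex of any of its runs of steps $e_1$. A point $a\in S_{i-1}\setminus D_y$ was reached from $x$ without crossing this corridor from $y^-$ to $y$, so it remains connected to $x$. The modified configuration is independent of the event that there is a corridor at $y$. Thus \eqref{listed} follows from monotonicity and \eqref{split1}.

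\textbf{Exploring up to the obstacle.} Let $D\subset H$ with $x\notin D$. Explore the state $(x,D)$ by taking $S_0=\cC(x,H)$ and listing the points of $H\setminus D$ which equal $x$ or are joined to $S_0$ by an open edge. By \eqref{telescope},
\begin{equation}\label{through}
\E\Phi(\cC(x,H))=\E\Phi(\cC(x,D))-\E\sum_i\Delta_i .
\end{equation}
The listed points and the sets $S_i$ all lie in $\cC(x)$. For a standard state $s=(x,H)$ we take $D=D_x$ and set $\sT f(s)=\E\sum_if(s_i)$.

Let $\Pi_0(y)$ be the probability that $y$ is listed when $(0,D_0)$ is explored up to the corridors.

\begin{lemma}\label{lem.sigma}
For $K$ large, $\|\sigma\|_1\lesssim L^2$, $\sum_v|v|^2\sigma(v)\lesssim L^4$, and all moments of $\sigma$ are finite. Moreover, there is $c>0$ such that $\Pi_0(y)\gtrsim L^{-d}$ whenever $4K\le|y|\le cL$.
\end{lemma}

\begin{proof}[\bf Proof]
We first let the parameter be any $p\in[p_c/2,p_c]$, with $\tau$ still denoting the critical two point function. Let $\ell\le K$ be a large constant and let $|y|\ge4K$. Put $u=\ell e_2$ and $v=y^-+\ell e_2$. Let $U$ consist of $D_0$, $D_y$ and the neighbours of $D_y$. Then
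\begin{equation}\label{line}
\sum_{a\in D_0}\tau(u,a)+\sum_{a\in U\setminus D_0}\tau(a,v)\lesssim\ell^{3-d}.
\end{equation}
Suppose that there is a corridor at $y$, that the segments $[0,u]$ and $[v,y^-]$ are open, and that a free path from $u$ to $v$ avoids $U$. Follow $[0,u]$ up to the last vertex of this path on it, then the path until it meets $[v,y^-]$, then this segment, and then $D_y$. The result is free, because the two segments are orthogonal to $e_1$ and $y^-\in U$. So $y$ is listed. The corridor is independent of the other conditions, which are increasing. By FKG and \eqref{split2},
\begin{equation}\label{surgery}
\Pi_0(y)\ge p^{2\ell}\lambda\Big(\sigma(y^-)-\sum_{a\in U}\sigma(a-u)\sigma(v-a)\Big).
\end{equation}

Take $p<p_c$, so that $\chi_p=\E_p|\cC(0)|$ and $\|\sigma\|_1$ are finite. Summing \eqref{surgery} and using \eqref{line} with $\ell$ large gives
\[
\sum_y\Pi_0(y)\ge p^{2\ell}\lambda\big(\tfrac12\|\sigma\|_1-CK^2\big).
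\]
By FKG, BK and \eqref{line}, we have $\E_p|\cC(0,D_0)|\ge p^\ell\,\E_p|\cC(u,D_0)|\ge p^\ell\chi_p/2$. Hence by \eqref{through} every standard state satisfies
\[
\E_p|\cC(y,H)|\ge\chi_p\Big(\frac{p^\ell}2-\sum_{a\in H\setminus D_y}\tau(y,a)\Big).
\]
Now explore $(0,D_0)$ up to the corridors, apply \eqref{telescope} to the cardinality, and divide by $\chi_p$. With \eqref{listed} and \eqref{conv} we get
\[
1\ge\frac{p^\ell}2\sum_y\Pi_0(y)-C\lambda K-C\theta\lambda\|\sigma\|_1,
\]
where the two error terms come from $a\in D_0$ and $a\in S_{i-1}$ respectively. For $K$ large this forces $\lambda\|\sigma\|_1\lesssim1$. By Fatou's lemma the bound persists at $p_c$, where we work from now on.

Since $|v|\lesssim\mathrm{len}(v)$, \eqref{split3} shows that all moments of $\sigma$ are finite. It also gives
\[
\sum_v\P(n\le\mathrm{len}(v)<\infty)\lesssim L^2\min(1,L^2/n)^5 .
\]
If each open edge is deleted with probability $1/(2n)$, a path of length at most $2n$ survives with probability at least $1/4$. So Theorem~\ref{thm.known}(iii) yields $\sum_v|v|^4\P(\mathrm{len}(v)\le2n)\lesssim n^3$. By Cauchy--Schwarz,
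\[
\sum_v|v|^2\,\P(n\le\mathrm{len}(v)<2n)\lesssim n^{3/2}L\min(1,L^2/n)^{5/2},
\]
and the sum over dyadic $n$ is $O(L^4)$.

Finally, an open path which is not free crosses a corridor, so $\tau(x)-\sigma(x)\lesssim\lambda G(x,Ke_1)$ by BK. Hence $\sigma(y^-)\gtrsim|y|^{2-d}$ for $4K\le|y|\le cL$, if $c$ is small. The sum in \eqref{surgery} is $O(\ell^{3-d}|y|^{2-d})$ by \eqref{line}. If $\ell$ was chosen large enough, we conclude that $\Pi_0(y)\gtrsim\lambda|y|^{2-d}\gtrsim L^{-d}$.
\end{proof}

\subsection{Convergence of the expansion}\label{sec.expansion}

Fix a centre $o\in\Z^d$. Let $\omega_0(v)=1+|v|^2/L^2$ and $\omega(v)=\omega_0(v-o)$, so that $\omega(v)\lesssim\omega(v')\omega_0(v-v')$. Define
\[
\kappa(x,a)=\tau(x,a)\big(\omega(x)+\omega(a)\big)\asymp\tau(x,a)\omega(x)+L^{-2}G(x,a),\qquad
W(x,H)=\sum_{a\in H\setminus D_x}\kappa(x,a).
\]
A function on $\Z^d$, such as $\omega$, is viewed as a function of states through the root. Let $\sQ=\sT\sP$, which acts on functions of standard states.

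\begin{lemma}\label{lem.contract}
For $K$ large, every state satisfies $\sP\omega\lesssim\omega$ and
\begin{equation}\label{PW}
\sP W(x,H)\lesssim\theta\,\omega(x)+\sum_{b\in H}\sum_y\pi(y-x)\kappa(y,b).
\end{equation}
Moreover $\sP W(x,D_x)\lesssim\theta\omega(x)$. On standard states, $\sQ\omega\lesssim W$ and $\sQ W\lesssim\theta\,W$.
\end{lemma}

\begin{proof}[\bf Proof]
By Lemma~\ref{lem.sigma}, $\sum_v\pi(v)\omega_0(v)\lesssim1$. This gives $\sP\omega\lesssim\omega$, and then $\sQ\omega\lesssim\sT\omega\le W$. Since $\sigma\le\tau$, we also have $\pi\omega_0\lesssim\lambda\le p_c^K$. Separating the terms with $|v-u|\le K$, we obtain uniformly in $u$
\begin{equation}\label{spread}
\sum_v\pi(v)\omega_0(v)\big(\br{v-u}^{6-d}+K\tau(v,u)\big)\lesssim\theta .
\end{equation}
In particular, for all $x$ and $a$,
\begin{equation}\label{oldcorridor}
\sum_{b\in D_x}\sum_y\pi(y-a)\kappa(y,b)\lesssim\theta\big(\omega(x)+\omega(a)\big).
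\end{equation}
Next, by \eqref{conv},
\begin{equation}\label{branch}
\sum_b\tau(w,b)\kappa(y,b)\lesssim G(w,y)\,\omega(y)+L^{-2}\br{w-y}^{6-d}.
\end{equation}
Here $\omega(y)$ may be replaced by $\omega(w)$, because $\omega(y)\lesssim\omega(w)+L^{-2}|w-y|^2$.

In $\sP W(x,H)$, the points of $H$ contribute at most the double sum in \eqref{PW}. By \eqref{listed} and \eqref{branch}, the points of the sets $S_{i-1}$ contribute at most a constant times
\[
\lambda\sum_w\sigma(w-x)\sum_y\Big(\sigma(y^--w)G(w,y)\,\omega(w)+\pi(y-w)\br{w-y}^{6-d}\Big).
\]
The inner sum is $O(\theta\omega(w))$ by \eqref{conv} and \eqref{spread}. So the total is $O(\theta\omega(x))$ by Lemma~\ref{lem.sigma}. This proves \eqref{PW}, and the bound on $\sP W(x,D_x)$ follows from \eqref{oldcorridor}.

To bound $\sQ W(x,H)$, apply \eqref{PW} to the states produced by $\sT$. Their roots $a$ lie in $(H\setminus D_x)\cap\cC(x)$, and their obstacles lie in $D_x\cup\cC(x)$. Fix $a$. The first term of \eqref{PW} and the points $b\in D_x$ contribute $O(\theta\kappa(x,a))$, by \eqref{oldcorridor}. By the tree-graph inequality, the points $b\in\cC(x)$ contribute at most a constant times
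\begin{align*}
&\sum_y\pi(y-a)\sum_{w,b}\tau(x,w)\tau(w,a)\tau(w,b)\kappa(y,b)\\
&\qquad\lesssim\tau(x,a)\sum_y\pi(y-a)\omega(y)\big(\br{x-y}^{6-d}+\br{a-y}^{6-d}\big)+\theta L^{-2}G(x,a)\lesssim\theta\,\kappa(x,a),
\end{align*}
where we used \eqref{branch}, \eqref{threeG} and \eqref{spread}. Summing over $a$ finishes the proof.
\end{proof}

Take $K$ large enough that $\sQ W\le W/2$. Let $g=\tau_{(0,D_0)}$. Let $q_z(s)\le\sigma(z-x)$ be the probability that $z\in S_0$ when $s=(x,H)$ is explored up to the corridors. For fixed $z$, consider $f(s)=\tau_s(z)$. By \eqref{telescope} we have $f=q_z+\sP f$. By \eqref{through}, on standard states,
\[
f=g(z-\cdot)-\sT f=g(z-\cdot)-\sT q_z-\sQ f .
\]
We may iterate this identity, since $f\le1$ and $\sQ^n1\lesssim2^{-n}W$ for $n\ge1$. For every state $s$ we obtain
\begin{equation}\label{renewal}
\tau_s=b_s+m_s*g,
\end{equation}
where, with $\1_y$ the indicator that the root is $y$,
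\[
m_s(y)=\sum_{n\ge0}\sP(-\sQ)^n\1_y(s),\qquad b_s(z)=q_z(s)-\sum_{n\ge0}\sP(-\sQ)^n\sT q_z(s).
\]
Write $\Pi,b$ for $m_s,b_s$ when $s=(0,D_0)$, and $m',b'$ when $s=(0,\emptyset)$. The term $n=0$ of $\Pi$ is $\Pi_0$, and Lemma~\ref{lem.contract} gives $\sum_y|\Pi(y)-\Pi_0(y)|\,\omega_0(y)\lesssim\theta$. Now $1-\cos(\xi\cdot y)\lesssim\omega_0(y)\min(1,L^2|\xi|^2)$. With the lower bound on $\Pi_0$ from Lemma~\ref{lem.sigma}, we get
\begin{equation}\label{infrared}
\sum_y\Pi(y)\big(1-\cos(\xi\cdot y)\big)\ge(c-C\theta)\min(1,L^2|\xi|^2).
\end{equation}
\emph{We now fix $K$ so large that $c-C\theta>0$. From here on, constants may depend on $K$.}

For $s=(x,H)$ put
\[
\cE(s)=1+\sum_{a\in H}G(x,a).
\]
With $o=x$ we have $\kappa(y,a)\lesssim\br{y-x}^{d-2}G(x,a)$. As all moments of $\pi$ are finite, Lemma~\ref{lem.contract} shows that
\begin{equation}\label{moments}
\sP W(s)\lesssim\cE(s)\qquad\text{and}\qquad\sum_y\br{y-x}^2\big(|m_s(y)|+|b_s(y)|\big)\lesssim\cE(s).
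\end{equation}

\begin{proof}[\bf Proof of Proposition~\ref{prop.J}]
Let $F=\delta_0-\Pi$. By \eqref{renewal} and \eqref{moments},
\begin{equation}\label{defN}
F*g=b\qquad\text{and}\qquad F*\tau=N,\quad\text{where }N=F*b'+m'*b\in\cA .
\end{equation}
Since $\tau\in\ell^2$, we have $\widehat F\,\widehat\tau=\widehat N$ almost everywhere.

Let $\psi\ge0$ be a Schwartz function with $\psi(0)>0$ and with compactly supported Fourier transform. Then $\sum_x\tau(x)\psi(x/n)\gtrsim n^2$. By Parseval's identity, $\widehat\tau(\xi)$ is therefore not $o(|\xi|^{-2})$ at the origin. This forces $\widehat F(0)=0$. The left side of \eqref{infrared} is then the real part of $\widehat F(\xi)$, so $|\widehat F(\xi)|\gtrsim|\xi|^2$. The same observation now forces $\widehat N(0)\ne0$.

For any finitely supported $f$,
\[
\sum_{x,y}f(x)\overline{f(y)}\tau(x,y)=\E\sum_{\text{clusters }\cC}\Big|\sum_{x\in\cC}f(x)\Big|^2\ge\P(\cC(0)=\{0\})\sum_x|f(x)|^2 .
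\]
Hence $\widehat\tau\gtrsim1$, so $|\widehat N|\gtrsim|\widehat F|$ and $\widehat N$ has no zero. By Wiener's lemma, which holds in $\cA$ because the weight is polynomial, $N$ has an inverse $N^{-1}\in\cA$. Set $J=N^{-1}*F$. Then $J*\tau=\delta_0$, and $\widehat J=\widehat F/\widehat N=1/\widehat\tau$ has the required properties.
\end{proof}

\section{Connecting to distant targets}\label{sec.targets}

In this section $R$ is large and $\Lambda=B(R)$.

\begin{definition}\label{def.target}
Let $V_1,\dots,V_k\subset\Z^d\setminus\Lambda$ and $\eps_1,\dots,\eps_k>0$. For $I\subset\{1,\dots,k\}$ put $\varphi_I(U)=\prod_{j\in I}\eps_j^{-1}\1(U\cap V_j\ne\emptyset)$. These data form an \emph{$R$-target} if for every nonempty $I$,
\begin{equation}\label{target}
\E[\varphi_I(\cC(x));\,x\lr a]\lesssim R^{-2}G(x,a)\qquad\text{for all }x,a\in B(2R).
\end{equation}
Constants below depend on the target only through $k$ and the constant in \eqref{target}.
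\end{definition}

For example, by \eqref{three}, a single point $z$ with $|z|\ge4R$ is an $R$-target with $\eps=R^2\tau(z)$. Given an $R$-target, define
\[
\Phi=R^2\varphi_{\{1,\dots,k\}},\qquad\beta(U)=\1(U\not\subset\Lambda)+\sum_{I\ne\emptyset}\varphi_I(U),\qquad
h(x,H)=\1(x\in\Lambda)\,\E\Phi(\cC(x,H)),
\]
and write $h(x)=h(x,\emptyset)$. By \eqref{target}, $0\le h\lesssim1$. We record three more facts.

First, $\Phi(U\cup U')-\Phi(U)$ equals $\Phi(U')$ if $U\subset\Lambda$. In general it lies between $0$ and $R^2\sum_{I\neq\emptyset}\varphi_{I^c}(U)\varphi_I(U')$. So in any exploration,
\begin{equation}\label{increment}
\big|\E[\Delta_i\mid\cF_{i-1}]-h(s_i)\big|\lesssim\beta(S_{i-1})\qquad\text{when }y_i\in\Lambda .
\end{equation}
Second, let $U$ be the union of the clusters of $n$ points of $B(R/2)$ in the complement of some fixed set. Group the sets $V_j$ according to a cluster which meets them. Then BK and the one-arm bound give
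\begin{equation}\label{union}
\E\beta(U)\lesssim\sum_{j=1}^k(nR^{-2})^j .
\end{equation}
Third,
\begin{equation}\label{beta}
\E[\beta(\cC(x));\,x\lr a]\lesssim R^{-2}G(x,a)\qquad\text{for }x,a\in B(R/2).
\end{equation}
Only the indicator in $\beta$ needs an argument. If $x\lr a$ inside $B(3R/4)$, then an arm to $\Lambda^c$ branches off at a point of this box, and we use BK, Theorem~\ref{thm.known}(ii) and \eqref{conv}. The probability that an open path from $x$ to $a$ leaves this box is $O(R^{2-d})$, by BK and Theorem~\ref{thm.known}(i).

\subsection{Approximate harmonicity -- Proof of Theorem~\ref{thm.twopoint}}

For a state $s=(x,H)$ let $\nu_s=J*\tau_s$. By \eqref{renewal}, \eqref{defN} and \eqref{moments},
\begin{equation}\label{nu}
\nu_s=J*b_s+N^{-1}*b*m_s,\qquad\sum_y\br{y-x}^2|\nu_s(y)|\lesssim\cE(s).
\end{equation}

\begin{proposition}\label{prop.harmonic}
There is an absolute constant $c>0$ such that for all $s=(x,H)$ with $x\in B(cR)$ and $H\subset\Lambda$,
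\[
|J*h(x)|\lesssim R^{-2}\qquad\text{and}\qquad\Big|h(s)-\sum_y\nu_s(y)h(y)\Big|\lesssim R^{-2}\cE(s).
\]
\end{proposition}

\begin{proof}[\bf Proof]
Take a centre $o\in B(R/8)$, so that $\omega\gtrsim R^2$ outside $B(R/4)$. Let $\iota(x,H)=\1(H\not\subset\Lambda)$ and $g_h(x)=h(x,D_x)$. We claim that
\begin{align}
|h-\sP h|&\lesssim R^{-2}\omega,&\sP\iota&\lesssim\iota+R^{-2}\omega&&\text{on all states},\label{errP}\\
|h-g_h+\sT h|&\lesssim\iota+R^{-2}W,&\sT\iota&\lesssim R^{-2}W&&\text{on standard states}.\label{errT}
\end{align}

The first bound in \eqref{errP} is trivial unless the root $x$ is in $B(R/4)$. In that case, explore up to the corridors and let $E=\{S_0\subset B(R/3)\}$. As all moments of $\sigma$ are finite, $\P(E^c)$ decays faster than any power of $R$, and $n\le|S_0|$ has bounded moments of all orders. On $E$ we have $\Phi(S_0)=0$, and the total error in \eqref{increment} is $O(R^{-2}\E[n^{k+1}])$ by \eqref{union}. The event $E^c$ contributes $O(R^d\,\P(E^c))$ to $\sP h$. It is determined by the edges touching $B(R/3)$. So by \eqref{union}, applied to the neighbours of this box, it contributes $O(R^{2+kd}\,\P(E^c))$ to $h$. This proves the first bound. The second follows from $n\le|S_0|$, \eqref{split1} and $\P(w\lr\Lambda^c)\lesssim R^{-2}\omega(w)$.

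For \eqref{errT}, note that \eqref{target} and \eqref{beta} give
\begin{equation}\label{betakappa}
\E[\beta(\cC(x));\,x\lr a]\lesssim R^{-2}\kappa(x,a)\qquad\text{for }x,a\in\Lambda .
\end{equation}
With $\1(D_x\cup\cC(x)\not\subset\Lambda)$ in place of $\beta(\cC(x))$, this bound holds for all $x$ and $a$, which gives the estimate on $\sT\iota$. If $x\notin\Lambda$, the other estimate follows from $\sT h\lesssim\sT1\lesssim R^{-2}W$. If $x\in\Lambda$, we use \eqref{through}. Increments with $y_i\notin\Lambda$ occur only when $\iota=1$. They are nonnegative and their sum is at most $\Phi(\cC(x))$, whose mean is $O(1)$. The remaining increments are handled by \eqref{increment} and \eqref{betakappa}. The claim is proved.

On standard states we now have $h=g_h-\sQ h+O(\iota+R^{-2}W)$ and $\sQ\iota\lesssim R^{-2}W$. Iterate as for \eqref{renewal}, with $o=x$. By \eqref{errP} and \eqref{moments},
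\begin{equation}\label{approx}
h(s)=\sum_ym_s(y)g_h(y)+O(R^{-2}\cE(s))\qquad\text{for }x\in B(R/8),\ H\subset\Lambda .
\end{equation}

For functions on $\Z^d$, write $f\equiv f'$ if $f-f'$ is $O(1)$ everywhere and $O(R^{-2})$ on $B(c'R)$, for some absolute $c'>0$. In that case $|f(y)-f'(y)|\lesssim R^{-2}\br{y-x}^2$ for all $y$ and all $x\in B(c'R/2)$. So the relation is preserved under convolution with an element of $\cA$. Put $\check f(y)=f(-y)$. Applying \eqref{approx} to $(x,D_x)$ and to $(x,\emptyset)$ gives
\[
\check F*g_h\equiv0\qquad\text{and}\qquad h\equiv\check m'*g_h .
\]
Hence $\check F*h\equiv0$, and $J*h=\check J*h\equiv0$. By \eqref{defN} we also get $\check N*g_h\equiv\check b*h$, that is, $g_h\equiv\check N^{-1}*\check b*h$. Together with \eqref{nu} and \eqref{moments}, these relations show that
\[
\sum_y\nu_s(y)h(y)=\sum_ym_s(y)g_h(y)+O(R^{-2}\cE(s))
\]
for $x\in B(cR)$. We conclude with \eqref{approx}.
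\end{proof}

A \emph{cutoff} for $B(x,t)$ is a function $\chi:\Z^d\to[0,1]$ which equals $1$ on $B(x,t)$, vanishes outside $B(x,2t)$, and has first and second differences $O(t^{-1})$ and $O(t^{-2})$. Since $J\in\cA$ is even and has sum zero, $J*\chi=O(t^{-2})$, and for bounded $f$,
\begin{equation}\label{commutator}
J*(\chi f)(z)=\chi(z)\,J*f(z)+f(z)\,J*\chi(z)+\sum_yJ(y)\big(\chi(z-y)-\chi(z)\big)\big(f(z-y)-f(z)\big).
\end{equation}

\begin{lemma}\label{lem.lip}
With $c$ as above, $|h(y)-h(x)|\lesssim|y-x|/R$ for all $x\in B(cR/2)$ and $y\in\Z^d$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\nabla$ be a discrete partial derivative, with symbol $\widehat\nabla$. We first show that for bounded $f$ and $t\ge1$,
\begin{equation}\label{interpolation}
\|\nabla f\|_\infty\lesssim t\,\|J*f\|_\infty+t^{-1}\|f\|_\infty .
\end{equation}
For a function on $\mathbb R^d$, let $\|\cdot\|_*$ be the $L^1$ norm of its inverse Fourier transform. This norm is submultiplicative and invariant under dilations. For functions supported in $\{|\xi|\le2\}$, it bounds the $\ell^1$ norm of the Fourier coefficients up to a constant. Let $\zeta$ be smooth, supported in this set and equal to $1$ on $\{|\xi|\le1\}$, and put $\zeta_l(\xi)=\zeta(2^l\xi)$.

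By Proposition~\ref{prop.J} and Taylor's formula, $4^l\widehat J(2^{-l}\xi)=\alpha\|\xi\|^2+\eta_l(\xi)$, where $\alpha>0$ and
\[
\eta_l(\xi)=\sum_yJ(y)(\xi\cdot y)^2\int_0^1(1-u)\big(1-\cos(u2^{-l}\xi\cdot y)\big)\,du .
\]
For smooth compactly supported $\psi$ we have $\|\psi\eta_l\|_*\to0$, by continuity of translations in $L^1$ and dominated convergence. Rescaling and expanding $1/\widehat J$ in a geometric series, we find $l_0$ such that
\[
\big\|\widehat\nabla\,(\zeta_l-\zeta_{l+1})/\widehat J\,\big\|_*\lesssim2^l\qquad\text{for }l\ge l_0 .
\]
Also $\|\widehat\nabla\zeta_n\|_*\lesssim2^{-n}$, and $(1-\zeta_{l_0})/\widehat J$ has summable Fourier coefficients by the local form of Wiener's lemma. The decomposition $1=\zeta_n+\sum_{l_0\le l<n}(\zeta_l-\zeta_{l+1})+(1-\zeta_{l_0})$, with $2^n\asymp t$, now gives \eqref{interpolation}.

Let $\Theta$ be the maximum of $(cR-|x|)\,|\nabla h(x)|$ over $x\in B(cR)$ and all directions. Suppose it is attained at $x$, and let $n=cR-|x|$. Fix a small $\delta>0$. If $n<1/\delta$, then $\Theta\lesssim1/\delta$. Otherwise let $\chi$ be a cutoff for $B(x,n/8)$. Splitting the sum in \eqref{commutator} at $|y|=n/8$ gives $\|J*(\chi h)\|_\infty\lesssim(1+\Theta)n^{-2}$. Then \eqref{interpolation}, applied to $\chi h$ with $t=\delta n$, yields $\Theta\lesssim\delta(1+\Theta)+1/\delta$. So $\Theta\lesssim1$ in both cases. Since $h$ is bounded, the lemma follows.
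\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm.twopoint}]
For the target $\{z\}$ with $R=|z|/4$, we have $h(x)=\tau(z-x)/\tau(z)$ on $\Lambda$. So Lemma~\ref{lem.lip} gives the gradient bound. It follows that every subsequence of the functions $x\mapsto n^{d-2}\tau(\lfloor nx\rfloor)$ has a further subsequence converging locally uniformly on $\mathbb R^d\setminus\{0\}$ to a continuous function. These functions are all $O(|x|^{2-d})$. We have $\widehat\tau=1/\widehat J\sim1/(\alpha\|\xi\|^2)$ at the origin. Testing against Schwartz functions with compactly supported Fourier transform shows that any limit has Fourier transform $1/(\alpha\|\xi\|^2)$. The limit is therefore unique and is a positive multiple of $\|x\|^{2-d}$.
\end{proof}

The results of \cite{ASS}, and in particular \eqref{defcap}, are now available under \eqref{hyp}.

\subsection{The effect of an obstacle}

We say that a quantity $X$, defined for every $R$-target, is \emph{$\eta$-proportional} if there is a number $e$ \emph{not depending on the target} such that $|X-e\,h(0)|\lesssim\eta$.

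\begin{lemma}\label{lem.sparse}
If $s=(x,H)$ with $H\subset\Lambda$, then $h(s)$ is $(t/R)$-proportional, where $t=|x|+\sqrt{\cE(s)}$.
\end{lemma}

\begin{proof}[\bf Proof]
If $t>cR/10$, take $e=0$. Otherwise take $e=\sum_y\nu_s(y)$, and let $f=h-h(0)$. By Proposition~\ref{prop.harmonic}, it suffices to show that $\sum_y\nu_s(y)f(y)=O(t/R)$. Lemma~\ref{lem.lip} gives $|f(y)|\lesssim|y|/R$. Let $\chi$ be a cutoff for $B(x,t)$. By \eqref{nu}, the function $(1-\chi)f$ contributes $O(\cE(s)/(tR))=O(t/R)$.

For the other part we use the probabilistic meaning of $\nu_s$:
\[
\Big|\sum_y\nu_s(y)\chi(y)f(y)\Big|=\Big|\sum_z\tau_s(z)\,J*(\chi f)(z)\Big|\le\sum_z\tau(x,z)\,|J*(\chi f)(z)| .
\]
On $B(x,4t)$ we have $|J*(\chi f)|\lesssim1/(tR)$, by \eqref{commutator}, Proposition~\ref{prop.harmonic} and Lemma~\ref{lem.lip}. Outside this box we have $\tau(x,z)\lesssim t^{2-d}$, and the sum of $|J*(\chi f)|$ is at most $\|\chi f\|_1\sum_{|y|>2t}|J(y)|\lesssim t^{d-1}/R$. Both regions contribute $O(t/R)$.
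\end{proof}

For a dense obstacle in $B(\rho)$, this lemma gives only an error $\rho^2/R$. The next step replaces the obstacle by a part of a critical cluster, which is sparse.

\begin{proposition}\label{prop.obstacle}
Let $4r_0\le\rho\le R/16$, $y\in B(2\rho)$ and $H\subset\Lambda$. Then $h(y,H)$ is $\eta$-proportional with
\[
\eta=\frac1R\Big(\rho+\sum_{a\in H\setminus B(3\rho)}|a|^{3-d}\Big).
\]
\end{proposition}

\begin{proof}[\bf Proof]
Use \eqref{through} with $D=\emptyset$, and write $\cC=\cC(y)$. By \eqref{increment},
\[
h(y,H)=h(y)-\E\sum_i\Big(h(s_i)\1(S_{i-1}\subset\Lambda)+O(\beta(\cC))\Big).
\]
In view of Lemmas~\ref{lem.lip} and~\ref{lem.sparse}, it suffices to prove that
\begin{equation}\label{goal}
\E\sum_{a\text{ listed}}\Big(R\,\beta(\cC)+|a|+\sqrt{\cE(a,\cC)}\Big)\lesssim R\eta .
\end{equation}
By the tree-graph inequality and \eqref{conv}, for all $a$ and $w$,
\begin{equation}\label{energy}
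\E[\cE(a,\cC);\,y\lr w]\lesssim G(y,w).
\end{equation}
Consider first $a\in H\setminus B(3\rho)$. It is listed only if $y\lr a$. By \eqref{betakappa} with $o=y$, \eqref{energy} and Cauchy--Schwarz, it contributes $O(|a|^{3-d})$ to \eqref{goal}.

Let $Y$ be the set of listed points in $B(3\rho)$. Theorem~\ref{thm.known}(i) gives $\E|Y|\lesssim1$. By Cauchy--Schwarz again, it remains to show that
\begin{equation}\label{near}
\E\big[|Y|\,\beta(\cC)\big]\lesssim\rho^2/R^2\qquad\text{and}\qquad\E\sum_{a\in Y}\cE(a,\cC)\lesssim\rho^2 .
\end{equation}
If $a\in Y$, there is an open path from $y$ to $a$ which meets $H$ only at $a$. Let $w_0$ be its last point in $\partial B(4\rho)$, or $w_0=y$ if there is none. Suppose that $\cC$ meets $V_j$ for all $j\in I$. Extend the path to an open tree by attaching these sets one after the other. Let $w_1,\dots,w_m\in B(4\rho)$ be the successive points of the path after $w_0$ at which some set is attached. We apply BK to the pieces of this tree.

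If $m=0$, then by \eqref{target} and \eqref{entrance} the contribution to $\E[|Y|\varphi_I(\cC)]$ is at most a constant times
\[
\sum_{w_0\in\{y\}\cup\partial B(4\rho)}R^{-2}G(y,w_0)\sum_{a\in H\cap B(3\rho)}n_H(w_0,a)\lesssim\rho^2/R^2 .
\]
If $m\ge1$, the part of the tree before $w_1$ costs $O(\tau(y,w_1))$, by \eqref{target} and because $R^{-2}G\lesssim\tau$ on $\Lambda$. Each of the $m$ attached subtrees costs $O(R^{-2})$. The rest of the path costs $\tau(w_1,w_2)\cdots\tau(w_{m-1},w_m)\,n_H(w_m,a)$. Summing over $a$ and the $w_i$ gives $O((\rho^2/R^2)^m)$.

The indicator in $\beta$ is treated in the same way, by attaching the single set $\Lambda^c$ and using \eqref{beta}. For the second bound in \eqref{near}, attach a single point $v$ and sum over $v$ with weight $G(a,v)$. The case $m=0$ contributes $O(\rho^2)$ by \eqref{energy} and \eqref{entrance}. So does the case $m=1$, since $\sum_v\tau(w_1,v)G(a,v)\lesssim1$.
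\end{proof}

\section{The number of pioneers of a set}\label{sec.pioneers}

Let $\Omega$ be a box and $A\subset\Omega$. Let $\Gamma$ range over the clusters of the percolation restricted to $\Omega$ which meet $A$, and let $X(\Gamma)$ be the number of open edges from $\Gamma$ to $\Omega^c$. Put
\[
X=\sum_\Gamma X(\Gamma),\qquad M_j(A,\Omega)=\E\sum_\Gamma X(\Gamma)^j .
\]
Each $M_j$ is subadditive in $A$, and the BK inequality gives
\begin{equation}\label{Xsquare}
\E[X^2]\le M_1^2+M_2 .
\end{equation}
The comparison of $M_1$ with the p-capacity appears in \cite[Remark 3.2]{Sch}; see also \cite{AS26} for recent work on pioneers. The bound for boxes below is also known, see \cite[Theorem 1.8]{ASS} and \cite{Sch}. We give a complete proof, which covers the higher moments that we need.

\begin{proposition}\label{prop.pioneers}
One has $\pcap(B(r))\lesssim r^{d-4}$ for $r\ge1$. Moreover, there is $C_0\ge4r_0$ such that for each $j\ge1$, uniformly over $\rho\ge1$ and $A\subset B(\rho/C_0)$,
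\[
M_j(A,B(\rho))\lesssim\rho^{2(j-1)}\,\pcap(A).
\]
\end{proposition}

\begin{proof}[\bf Proof]
By the tree-graph inequality in $B(\rho)$ and Theorem~\ref{thm.known}(i), we have $M_j(\{y\},B(\rho))\lesssim\rho^{2(j-1)}$ for all $y\in B(\rho)$. Let $A\subset\Omega'\subset B(\rho)$, with $\Omega'$ a box. Each cluster $\Gamma$ of $B(\rho)$ meeting $A$ contains a cluster $\Gamma'$ of $\Omega'$ meeting $A$. Given the edges touching $\Gamma'$, the rest of $\Gamma$ consists of the clusters in $B(\rho)\setminus\Gamma'$ of at most $X(\Gamma')$ points. By BK, the conditional mean of $X(\Gamma)^j$ is $O(\sum_{i=1}^jX(\Gamma')^i\rho^{2(j-i)})$. Hence
\begin{equation}\label{scales}
M_j(A,B(\rho))\lesssim\rho^{2(j-1)}M_1(A,\Omega')+M_j(A,\Omega').
\end{equation}
By BK and Theorem~\ref{thm.known}(ii) and (iv), a point of $\partial B(2r)$ is connected to $B(r)$ inside $B(2r)$ with probability $O(r^{-3})$. With \eqref{scales} this gives
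\begin{equation}\label{crude}
M_1(A,B(\rho))\lesssim r^{d-4}\qquad\text{for }A\subset B(r),\ \rho\ge2r\ge2 .
\end{equation}
Since $\P(z\lr A)\lesssim M_1(A,B(2r))\,\tau(z)$ for large $z$, the first assertion follows.

Fix $\rho_*<\infty$. Let $\mu_j<\infty$ be the supremum of $M_j(A,B(\rho))/(\rho^{2(j-1)}\pcap(A))$ over $1\le\rho\le\rho_*$ and nonempty $A\subset B(\rho/C_0)$, and let $\mu=1+\mu_1$. Until $C_0$ is chosen, constants depend neither on $C_0$ nor on $\rho_*$.

\emph{Step 1: $\mu_j\lesssim\mu$.} By interpolation we may assume $2(j-1)>d$. Let $\delta\le1/2$ and $\rho\ge1/\delta$. Split $A$ into $O(\delta^{-d})$ pieces, each contained in a box $B(v,\delta\rho/C_0)$ with $v\in A$. Apply \eqref{scales} to each piece with $\Omega'=B(v,\delta\rho)$, and use the monotonicity of $\pcap$. Bounding trivially when $\rho<1/\delta$, we get
\[
\mu_j\le C_\delta+C\delta^{-d}\big(\mu_1+\delta^{2(j-1)}\mu_j\big).
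\]
Taking $\delta$ small proves the claim.

\emph{Step 2: $\mu\lesssim1$.} Let $\rho\le\rho_*$ and $A\subset B(\rho/C_0)$. We may assume $\rho\ge C_0$, since otherwise $A=\{0\}$. Put $u(y)=\P(y\lr A)$ and $S=B(\rho)\setminus B(\rho/4)$.

Consider a path in $B(\rho)$ from $A$ to a point of $\partial B(\rho)$, say near the face $\{x_1=\rho\}$. For an integer $l\in[\rho/4,\rho/2]$, let $y\in S$ be the point following its last visit to $\{x_1\le l\}$. Cut the path at $y$ and at its next visit to $\partial B(y,\rho/4)$. Apply BK and Theorem~\ref{thm.known}(iv) and (i), and average over $l$. This gives
\begin{equation}\label{volume}
M_1(A,B(\rho))\lesssim\rho^{-2}\sum_{y\in S}u(y).
\end{equation}
We bound this sum by counting pivotal edges, in the spirit of \cite{AN84}. Throughout, $z$ is large enough depending on $\rho$ and $A$.

By \eqref{entrance} and BK, the probability that a point $y'\in B(2\rho)\setminus B(\rho/8)$ is joined to $z$ by an open path meeting $B(3\rho_1)$ is $O((\rho_1/\rho)^{d-2}\tau(z))$, for $1\le\rho_1\le\rho/64$. We may therefore fix $\rho_1$ to be a small constant times $\rho$, so that
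\begin{equation}\label{avoid}
\P\big(y'\lr z\text{ in }B(3\rho_1)^c\big)\gtrsim\tau(z).
\end{equation}
Take $C_0$ so large that $\rho/C_0\le\rho_1/(4r_0)$, and let $X$ refer to the box $B(\rho_1)$. Split $A$ into a bounded number of pieces as in Step 1, with boxes $\Omega'$ of radius $\rho_1/2$. From \eqref{scales}, Step 1, \eqref{Xsquare} and \eqref{crude} we get
\[
\E X\lesssim\mu\,\pcap(A),\qquad\E[X^2]\lesssim\big((\rho/C_0)^{d-4}+\rho^2\big)\,\mu\,\pcap(A).
\]

Let $n\le C_0/8$ be a positive integer, $y\in S$ and $y'=y+ne_1$. Let $E_y$ be the event that $y\lr A$ and $y'\lr z$, but $z$ is not connected to $A$. Condition on the union $\cC(A)$ of the clusters meeting $A$. By \eqref{avoid} and BK,
\[
\P(E_y)\ge c\,u(y)\tau(z)-\sum_{a\notin B(3\rho_1)}\P\big(y,a\in\cC(A)\big)\,\tau(y',a)\tau(a,z).
\]
The terms with $|a-z|\le|z|/2$ sum to $o(\tau(z))$, and in the others $\tau(a,z)\lesssim\tau(z)$. The points $y$ and $a$ are either reached from the same edge counted by $X$, or reached disjointly from two such edges. By \eqref{threeG} and \eqref{conv}, the sum is thus at most a constant times
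\[
\tau(z)\rho^{2-d}\big(n^{6-d}\,\E X+\rho^{4-d}\,\E[X^2]\big)\lesssim\tau(z)\rho^{2-d}\big(n^{6-d}+C_0^{4-d}\big)\mu\,\pcap(A).
\]

Let $Z$ be the number of open edges in $B(2\rho)\setminus B(\rho/8)$ which are pivotal for $\{A\lr z\}$. On $E_y$, open the edges of $[y,y']$ one at a time until $A\lr z$. The last edge opened is pivotal, so $\sum_y\P(E_y)\le C_n\E Z$. On this annulus $u\lesssim\rho^{2-d}\E X$, and so $\E[Z^2]\lesssim\rho^4\tau(z)\E X$ by BK. Therefore
\[
\E Z\le\big(\P(A\lr z)\,\E[Z^2]\big)^{1/2}\lesssim\rho^2\tau(z)\sqrt\mu\,\pcap(A).
\]
Inserting the last three displays into \eqref{volume} yields
\[
\mu\le C+C_n\sqrt\mu+C\big(n^{6-d}+C_0^{4-d}\big)\mu .
\]
Choose $n$ and then $C_0$ so that the last term is at most $\mu/2$. Then $\mu$ is bounded independently of $\rho_*$.
\end{proof}

We will use the proposition in the following form, where $\cC(\Gamma)$ is the full cluster containing $\Gamma$.

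\begin{lemma}\label{lem.hub}
Let $\Omega=B(v,\rho)$ with $\rho\ge C_0$, and let $A\subset B(v,\rho/C_0)$. For each $n$, uniformly over sets $U_1,\dots,U_n$,
\[
\E\sum_\Gamma\1\big(\cC(\Gamma)\setminus\Gamma\text{ meets every }U_j\big)\lesssim\pcap(A)\sum_{\mathcal P}\rho^{2(|\mathcal P|-1)}\prod_{I\in\mathcal P}\max_y\P(y\lr U_j\text{ for all }j\in I).
\]
Here $\mathcal P$ ranges over the partitions of $\{1,\dots,n\}$, and $y$ over the neighbours of $\Omega$ outside $\Omega$.
\end{lemma}

\begin{proof}[\bf Proof]
Condition on the edges touching $\Gamma$. Assign to each $j$ a cluster of $\Z^d\setminus\Gamma$ which is contained in $\cC(\Gamma)$ and meets $U_j$. This defines a partition $\mathcal P$. Each of these clusters contains an endpoint of one of the $X(\Gamma)$ open edges leaving $\Gamma$, which leaves at most $X(\Gamma)^{|\mathcal P|}$ choices. We conclude by BK and Proposition~\ref{prop.pioneers}.
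\end{proof}

\section{Connecting distant sets}\label{sec.proofs}

The three remaining theorems follow from one estimate.

\begin{proposition}\label{prop.main}
Let $r\ge1$, $A\subset B(r)$ and $R\ge Cr$, with $C$ large. For every $R$-target,
\[
\Big|\E[\cN(A,V_1,\dots,V_k)]-\pcap(A)\,\P(0\lr V_j\text{ for all }j)\Big|\lesssim\frac rR\cdot\pcap(A)\cdot R^{-2}\prod_j\eps_j .
\]
\end{proposition}

\begin{proof}[\bf Proof]
Let $\rho=C_0r$ and $\eta=(r/R)\,\pcap(A)$. Let $\Sigma$ be the sum of $\Phi(\cC)$ over the clusters $\cC$ meeting $A$. We must show that $\E\Sigma=\pcap(A)\,h(0)+O(\eta)$. It is enough to show that $\E\Sigma$ is $\eta$-proportional. Indeed, for the target $\{z\}$ we have $h(0)=1$, and $\E\Sigma=\P(z\lr A)/\tau(z)\to\pcap(A)$ as $z\to\infty$. So the constant of proportionality is necessarily $\pcap(A)+O(\eta)$.

Order the points of $A$. For $a\in A$, let $H_a$ be the union of the clusters in $\Lambda$ of the points preceding $a$, and set
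\[
\Sigma'=\sum_{a\in A}\Phi(\cC(a,H_a)).
\]
If $a$ is the first point of $A$ in its cluster, then $\cC(a,H_a)=\cC(a)$. Hence, with $\Gamma$ ranging over the clusters of $\Lambda$ which meet $A$,
\[
0\le\Sigma'-\Sigma\le\sum_\Gamma\Phi(\cC(\Gamma))\,\1\big(\cC(\Gamma)\setminus\Gamma\text{ meets }A\big).
\]
Let $x\in B(2R)\setminus\Lambda$, and let $I$ be possibly empty. Apply Lemma~\ref{lem.hub} with $\Omega=B(\rho)$ to the sets $\{x\}$ and $V_j$, $j\in I$. With \eqref{target} this gives $\E[\varphi_I(\cC(x));\,x\lr A]\lesssim\pcap(A)R^{2-d}$. A second application, with $\Omega=\Lambda$ and the sets $A,V_1,\dots,V_k$, then gives
\[
\E[\Sigma'-\Sigma]\lesssim\pcap(A)^2R^{4-d}\lesssim\pcap(A)\,(r/R)^{d-4}\le\eta .
\]

It remains to treat $\E\Sigma'$. Given $H_a$, the edges not touching $H_a$ are fresh. If $a\notin H_a$, explore the state $(a,H_a)$ by taking for $S_0$ the cluster of $a$ in $B(\rho)$, and listing the outer endpoints of the open edges leaving $S_0$. As $a$ varies, these sets $S_0$ are distinct clusters of $B(\rho)$. So the total number of listed points is at most the variable $X$ of Section~\ref{sec.pioneers} for the box $B(\rho)$. By \eqref{telescope} and \eqref{increment},
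\[
\E\Sigma'=\E\sum_{a}\sum_i\Big(h(s_i)\1(S_{i-1}\subset\Lambda)+O(\beta(S_{i-1}))\Big).
\]
By \eqref{union} and Proposition~\ref{prop.pioneers}, the error terms sum to $O(\sum_{j=1}^kM_{j+1}(A,B(\rho))R^{-2j})=O(\eta)$. In the main terms, the roots lie in $B(2\rho)$ and the obstacles lie in $\cC(A)\cap\Lambda$. By Proposition~\ref{prop.obstacle}, the expectation of their sum is $\eta'$-proportional, where
\[
\eta'=\frac1R\,\E\Big[X\Big(\rho+\sum_{v\in\cC(A)\setminus B(3\rho)}|v|^{3-d}\Big)\Big].
\]
Given the edges touching the clusters of $A$ in $B(\rho)$, a point $v\notin B(3\rho)$ lies in $\cC(A)$ with probability $O(X\tau(v))$. Thus $\eta'\lesssim(\rho/R)(\E X+\rho^{4-d}\,\E[X^2])$. This is $O(\eta)$ by \eqref{Xsquare} and Proposition~\ref{prop.pioneers}.
\end{proof}

We next check that separated sets form targets.

\begin{lemma}\label{lem.separated}
Let $C_0\le\rho\le R$. Suppose that the boxes $B_j=B(z_j,2\rho)$, $1\le j\le k$, are at distance at least $R$ from each other and from $B(2R)$. Then any nonempty sets $V_j\subset B(z_j,\rho/C_0)$ form an $R$-target with $\eps_j=R^{4-d}\pcap(V_j)$, and with a constant depending only on $k$. This remains true if one adds a singleton $\{w\}$ with $\eps=R^2\tau(w)$, for $|w|$ large enough.
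\end{lemma}

\begin{proof}[\bf Proof]
We prove \eqref{target} in a slightly more general form. We allow each $V_j$ to be instead a singleton anywhere in $B_j$. We also allow any $x,a$ with $|x-a|\le4R$ which lie in $B(2R)\cup\bigcup_{j\notin I}B_j$. We use induction on the number of sets indexed by $I$ which are not singletons.

If all are singletons, apply the tree-graph inequality. Root each tree at one of the targets, choosing $w$ if it is present. By \eqref{three}, two sibling leaves $v,v'$ can be merged into one of them at cost $G(v,v')$. After $|I|$ such steps a single edge remains, and it costs $O(R^{2-d})$, or $O(\tau(w))$ if the root is $w$. At most one step costs $G(x,a)$, and the others cost $O(R^{4-d})$. Since $R^{4-d}\lesssim G(x,a)$, we get \eqref{target}.

Otherwise, suppose that $1\in I$ and that $V_1$ is not a singleton. Apply Lemma~\ref{lem.hub} to $A=V_1$ and $\Omega=B(z_1,\rho)$, with the sets $\{x\}$, $\{a\}$ and the other targets. The induction hypothesis bounds each block. Apart from the factors $\eps_j$ of its targets, a block costs $O(R^{2-d}G(x,a))$ if it contains both $x$ and $a$. It costs $O(R^{2-d})$ if it contains one of them, and $O(R^{-2})$ if it contains neither. As $\rho\le R$, each partition contributes $O(\pcap(V_1)R^{2-d}G(x,a))=O(\eps_1R^{-2}G(x,a))$ times these factors, as required.
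\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm.ksets}]
We may assume that the sets are nonempty. By Lemma~\ref{lem.separated}, with $\rho=C_0r$ and $R/10$ in place of $R$, Proposition~\ref{prop.main} applies around $z_1$. It allows us to replace $z_1+A_1$ by $\{z_1\}$ and multiply by $\pcap(A_1)$, with an error of the stated size. We repeat this for $j=2,\dots,k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm.IIC}]
Let $R=|z|/10$ and let $|w|$ be large. We use Lemma~\ref{lem.separated} and Proposition~\ref{prop.main} twice: first for the set $A$ with targets $z+B$ and $\{w\}$, and then for the set $z+B$ with targets $\{0\}$ and $\{w\}$. Since only one cluster contains $w$, we obtain
\[
\P(w\lr A,\ w\lr z+B)=\pcap(A)\,\pcap(B)\Big(\P(w\lr0,\ w\lr z)+O\big(rR^{3-d}\tau(w)\big)\Big).
\]
Divide by $\tau(w)$ and let $w\to\infty$. By inclusion-exclusion and \eqref{defcap}, the left side converges to $\pcap(A)+\pcap(B)-\pcap(A\cup(z+B))$. As noted in \cite[Section 1]{ASS}, for $B=\{0\}$ this limit equals $\P(\cC_\infty(z)\cap A\ne\emptyset)$. In particular $\P(w\lr0,\,w\lr z)/\tau(w)\to\tau_\infty(z)$. Since $\tau_\infty(z)\asymp R^{4-d}$, both statements follow.
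\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm.main}]
The estimate \eqref{point} is Proposition~\ref{prop.main} for the target $\{z\}$. For general $V$, fix a small $\delta>0$. Cover $V$ by sets $V_l=V\cap B(z_l,\delta|z_l|)$ with $z_l\in V$, in such a way that each dyadic annulus contains a bounded number of centres. Put
\[
c_l=\pcap(V_l)\,|z_l|^{2-d}\lesssim|z_l|^{-2}.
\]
If $\delta$ is small enough and $R$ is large, then \eqref{point} and Lemma~\ref{lem.separated} give
\begin{equation}\label{pieces}
\P(0\lr V_l)\asymp c_l,\qquad\P(x\lr a,\ x\lr V_l)\lesssim c_l\,G(x,a)\quad\text{for }x,a\in B(|z_l|/2).
\end{equation}
So $V$ is an $(R/4)$-target with $\eps=R^2\sum_lc_l$. By Proposition~\ref{prop.main}, it only remains to show that $\P(0\lr V)\gtrsim\sum_lc_l$.

Pass to a subfamily which carries a fixed proportion of this sum and satisfies $|z_{l+1}|\ge10|z_l|$. For $l<m$, apply Lemma~\ref{lem.hub} to $A=V_l$ with the sets $\{0\}$ and $V_m$. With \eqref{pieces} this gives
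\[
\P(0\lr V_l,\ 0\lr V_m)\lesssim|z_l|^2c_l\,c_m .
\]
Let $n$ be the first index such that $\sum_{l\le n}|z_l|^2c_l\ge1$, or $n=\infty$ if there is none. In both cases this sum is $O(1)$. The second moment method, applied to $\sum_{l\le n}\1(0\lr V_l)$, then yields $\P(0\lr V)\gtrsim\sum_{l\le n}c_l$. Finally, if $n<\infty$,
\[
\sum_{l>n}c_l\lesssim|z_n|^{-2}\le\sum_{l\le n}c_l ,
\]
and the proof is complete.
\end{proof}

\end{document}
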